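\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{eg}[theo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\lin}{\operatorname{span}}

\title{Small triangulations and crystallizations of the\\ Kervaire and Milnor manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The manifolds of Kervaire and Milnor are the classical examples of
PL manifolds without smooth structure. We triangulate them with a
number of vertices which is linear in their dimension. This order of
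growth is best possible.

The same holds for the almost parallelizable $(m-1)$-connected PL
$2m$-manifolds with any given intersection form. In particular, every
dimension $4k$ contains a closed combinatorial manifold with non-zero
signature and $O(k)$ vertices.

We also show that the minimal crystallizations of all these manifolds
have size exponential in the dimension. Both results come from three
pairwise linked solid tori in a join of hexagons, which are cut out by a
generic Lagrangian subspace of $\C^m$ and its rotations.
\end{abstract}

\noindent{\small{\em MSC 2020:} Primary 57Q15. Secondary 57Q05, 57R65, 05E45, 05C15.}

\medskip
\hrule

\section{Introduction}

In this article we study two measures for the size of a closed connected PL
manifold $\M$. The first is the least number $v(\M)$ of vertices of a
combinatorial manifold PL-homeomorphic to $\M$. The second is the least number
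$c(\M)$ of vertices of a crystallization of $\M$, that is, of facets of a
contracted pseudotriangulation.

We consider manifolds of dimension $d=2m\ge 6$ which are $(m-1)$-connected and
{\em almost parallelizable} (see Section~\ref{ssec:forms}). They are the higher
dimensional counterparts of the simply connected spin $4$-manifolds, and they
are of interest for the following reasons:

\begin{enumerate}[(i)]
\item they are classified by quadratic forms, and every unimodular quadratic
form occurs, including $E_8$, which Rohlin's theorem excludes in dimension four;
\item they include the Kervaire manifolds $\K^{4k+2}$ and the Milnor manifolds
$\M_{E_8}^{4k}$, which realize the simply connected surgery obstructions, and
most of which cannot be smoothed;
\item they have no long cup products, which are the usual reason why a manifold
needs many vertices.
\end{enumerate}

Small triangulations of highly connected manifolds are known mainly in a few
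special dimensions. The best known ones are the $9$-vertex $\C\mathbb{P}^2$
\cite{KB}, the $16$-vertex K3 surface \cite{CK}, and the manifolds like a
projective plane with $15$ and $27$ vertices in dimensions $8$ and $16$
\cite{BK92,Gai}. Basak and Spreer \cite{BS} found a minimal crystallization of the
K3 surface, and hence of all simply connected $4$-manifolds of standard type.
In arbitrary dimension, Klee and Novik \cite{KN} triangulated every product of two
spheres with $2d+4$ vertices, and $c(S^m\times S^m)$ is known exactly (see
\cite{Mur}). By contrast, $v(\C\mathbb{P}^n)$ grows at least quadratically
\cite{AM}, and $v(\R\mathbb{P}^d)$ grows faster than any polynomial \cite{Fri}.

\medskip
We show that the behavior of $S^m\times S^m$ is shared by the whole class.

\begin{theo}\label{thm:main}
Let $\M$ be a closed, $(m-1)$-connected, almost parallelizable PL manifold of
dimension $d=2m\geq 6$, with $m$-th Betti number $b>0$.
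\begin{enumerate}[{\rm (a)}]
\item If $m$ is odd, or if the intersection form of $\M$ is indefinite or a sum
of copies of $\pm E_8$, then
$$\frac{3d}{2}+3\;\le\; v(\M)\;\le\; 16\,b\,d
\qquad\text{and}\qquad
2+\binom{2m}{m}b\;\le\; c(\M)\;\le\; 11\,b\cdot 6^{m}.$$
\item In all cases $v(\M)\le A\,d$ and $c(\M)\le A\cdot 6^m$, where $A$ depends
only on the intersection form, and not on $d$.
\end{enumerate}
\end{theo}

The lower bounds are due to Brehm and K\"uhnel and to Novik and Swartz; our
contribution is the upper bounds. For the Kervaire manifold we obtain
$v(\K^d)\le 21d+4$. We know of no earlier linear bound within this class except
for connected sums of copies of $S^m\times S^m$, and of none for any family of
manifolds of unbounded dimension with non-zero signature. We do not determine
the optimal constants.

\medskip
The closest earlier construction is that of \cite{KN}. It uses the facets of
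the cross-polytope whose sign vectors have few sign changes, and these are the
orthants met by a suitable linear subspace. The resulting manifolds are
hypersurfaces in a sphere, so they have signature zero. In
Section~\ref{sec:tori} we extend the construction to arbitrary generic subspaces
and to a finer fan. This gives {\em three} pairwise linked solid tori
$S^{m-1}\times D^m$ in a sphere with $6m$ vertices. Surgery on two of them
returns a sphere, in which the framing of the third is twisted by the tangent
bundle of $S^m$. In Section~\ref{sec:plumb} we use this twist to triangulate
plumbings. Parts (a) and (b) of Theorem~\ref{thm:main} are then proved in
Sections~\ref{sec:KM} and~\ref{sec:general}.

\section{Preliminaries}

\subsection{Triangulations and crystallizations}

A {\em combinatorial manifold} is a simplicial complex in which all links of
non-empty faces are PL spheres or PL balls. In a {\em pseudotriangulation} of a
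PL manifold the cells are still embedded simplices, but different cells may have
the same vertex set. A $d$-dimensional pseudotriangulation is {\em balanced} if
its vertices carry $d+1$ colors, all of which occur in every facet. It is
{\em contracted} if it has only $d+1$ vertices. The dual graph of a contracted
pseudotriangulation of a closed manifold, with its natural edge coloring, is a
{\em crystallization}.

A balanced pseudotriangulation can be made contracted by cancelling dipoles of
type one, and each cancellation removes two facets. This gives the following.

\begin{prop}[see \cite{FGG}]\label{prop:dipole}
If a closed connected PL manifold $\M$ has a balanced pseudotriangulation with
$f$ facets, then $c(\M)\le f$.
\end{prop}

The next two results are the lower bounds in Theorem~\ref{thm:main}.

\begin{prop}[Brehm and K\"uhnel \cite{BK87}]\label{prop:BK}
A closed combinatorial $2m$-manifold other than a sphere has at least $3m+3$
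vertices.
\end{prop}

\begin{prop}[Novik and Swartz \cite{NS}]\label{prop:NS}
A pseudotriangulation of a closed $(m-1)$-connected $2m$-manifold, $m\ge2$, with
$m$-th Betti number $b$ has at least $2+\binom{2m}{m}b$ facets.
\end{prop}

The latter follows by summing the lower bounds of \cite{NS} for the $h$-numbers
of a Buchsbaum simplicial poset; see also \cite{Mur}.

\subsection{Regular neighborhoods and gluing}\label{ssec:glue}

We use the theory of regular neighborhoods and collars as in
\cite[Chapters 3 and 4]{RS}. A smooth handlebody is always given its canonical
PL structure. We recall two standard facts.

\begin{lemma}\label{lem:spine}
Let $X$ be a compact PL manifold subdivided into convex polytopes. Let $Z$ be the
subcomplex of a derived subdivision spanned by the barycenters of the cells not
contained in $\partial X$. Then $X$ is the union of the derived neighborhood of
$Z$ and a collar of $\partial X$. In particular, $X$ collapses to $Z$.
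\end{lemma}

\begin{proof}
In the derived subdivision, $Z$ and $\partial X$ are complementary full
subcomplexes. So $X$ is the union of their derived neighborhoods, and a regular
neighborhood of the boundary is a collar.
\end{proof}

A {\em solid torus} is a copy of $S^{m-1}\times D^m$.

\begin{lemma}\label{lem:shrink}
Glue two $2m$-manifolds $X$ and $Y$ along a solid torus $N$ contained in both
boundaries. The result is a manifold. Its PL type does not change if $N$ is
replaced by a smaller concentric solid torus, or if a cylinder $N\times[0,1]$ is
inserted between $X$ and $Y$.
\end{lemma}

\begin{proof}
The isotopy which shrinks $N$ extends to ambient isotopies of $X$ and of $Y$.
The other assertions follow from the existence of collars.
\end{proof}

If another solid torus in $\partial X$ has no interior point in common with $N$,
then it lies in the boundary of $X\cup Y$, and we can glue along it next. Our
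solid tori will touch each other in this way. By Lemma~\ref{lem:shrink}, applied
to one gluing at a time, we may treat them as disjoint when we identify the
result.

\subsection{Highly connected manifolds and their forms}\label{ssec:forms}

From now on $m\ge3$. A {\em handlebody} is a smooth manifold $W$ obtained from a
$2m$-ball by attaching $m$-handles. Every $x\in H_m(W)$ is represented by an
embedded sphere, and we write $\alpha(x)\in\pi_{m-1}(SO(m))$ for its normal
bundle. Let $\lambda$ be the intersection form, and let $\tau$ be the class of the
tangent bundle of $S^m$.

\begin{theo}[Wall \cite{Wall}]\label{thm:wall}
A handlebody $W$ is determined up to diffeomorphism by $(H_m(W),\lambda,\alpha)$,
and
\begin{equation}\label{eq:wall}
\alpha(x+y)=\alpha(x)+\alpha(y)+\lambda(x,y)\,\tau .
\end{equation}
\end{theo}

The handlebody is parallelizable if and only if all values of $\alpha$ are
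multiples of $\tau$. For even $m$ the bundle $k\tau$ has Euler number $2k$, so
$\alpha$ is then determined by $\lambda$. For odd $m$ we have $2\tau=0$, and
$\tau=0$ if $m=3,7$. For the other odd $m$, the function $\alpha$ is a quadratic
refinement of $\lambda$ modulo $2$.

A closed PL manifold is {\em almost parallelizable} if its tangent microbundle is
stably trivial on the complement of a point. If it is also $(m-1)$-connected of
dimension $2m$, then the complement of an open ball can be smoothed as a
parallelizable handlebody \cite{HM,Sma}. This handlebody determines the PL
manifold, which is recovered by coning off the boundary. Conversely, if $\lambda$
is unimodular, then $\partial W$ is a homotopy sphere, hence a PL sphere
\cite{Sma}, and coning it off gives a closed PL manifold.

\begin{eg}\label{eg:three}
Plumb disc bundles over $S^m$ along a tree, and cone off the boundary.
\begin{enumerate}[(i)]
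\item Two trivial bundles give $S^m\times S^m$.
\item For odd $m$, two copies of $\tau$ give the {\em Kervaire manifold}
$\K^{2m}$. It has no smooth structure if $2m+2$ is not a power of two
\cite{Ker,Bro}.
\item For even $m$, eight copies of $\tau$ plumbed along the Dynkin diagram
$E_8$ give the {\em Milnor manifold} $\M^{2m}_{E_8}$. It has signature $8$ and no
smooth structure \cite{KM}.
\end{enumerate}
\end{eg}

Unimodular skew forms with a quadratic refinement are classified by rank and Arf
invariant. Indefinite even unimodular forms are sums of hyperbolic planes and
copies of $\pm E_8$ \cite{MH}. Thus Theorem~\ref{thm:wall} has the following
consequence.

\begin{cor}\label{cor:class}
Every manifold in Theorem~\ref{thm:main}\,{\rm(a)} is a connected sum of
manifolds from Example~\ref{eg:three}, with either orientation. For even $m$,
every manifold in Theorem~\ref{thm:main} is determined by its intersection form,
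which is even and unimodular.
\end{cor}

\section{Three linked solid tori in a join of hexagons}\label{sec:tori}

The {\em hexagonal fan} consists of the six sectors of $\C$ between consecutive
sixth roots of unity, together with their faces. Consider a fan in $\R^n$ which
is a product of hexagonal fans and of lines divided into two rays. It is the fan
over a simplicial sphere $S$, which is a join of hexagons and $0$-spheres. For a
face $\sigma$ of $S$, let $\sigma^\circ$ be the relative interior of its cone. We
need two properties, both of which can be checked in each factor separately.

\begin{enumerate}[(F1)]
\item The {\em open star} $\bigcup_{\rho\supseteq\sigma}\rho^\circ$ of a face
$\sigma$ is an open convex polyhedral cone.
\item The cones containing $\sigma$ project to a fan of the same kind in
$\R^n/\lin\sigma$. Its sphere is the link of $\sigma$ in $S$.
\end{enumerate}

\begin{defn}
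Let $K\subseteq\R^n$ be a relatively open convex polyhedral cone of positive
dimension; linear subspaces are allowed. We call $K$ {\em generic} if
$\lin K+\lin\sigma=\R^n$ for every non-empty face $\sigma$ such that $K$ meets
$\sigma^\circ$. We denote by $N(K)$ the subcomplex of $S$ generated by the facets
$\sigma$ such that $K$ meets $\sigma^\circ$.
\end{defn}

\begin{lemma}\label{lem:convex}
Let $K$ be generic. Then $N(K)$ is a combinatorial manifold, and its interior
faces are the faces $\sigma$ with $K\cap\sigma^\circ\neq\emptyset$. If $K$ is a
linear subspace, then $N(K)$ is a regular neighborhood of $K\cap S$ in $S$.
Otherwise $N(K)$ is a ball.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=1$ is clear.

Let $\sigma$ be a non-empty face whose open star meets $K$; this includes all
non-empty faces of $N(K)$. Intersect $K$ with this open star, and let $K'$ be the
image in $\R^n/\lin\sigma$. By (F1), $K'$ is a relatively open convex polyhedral
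cone, and it spans the image of $\lin K$. For $\rho\supseteq\sigma$, the cone $K$
meets $\rho^\circ$ if and only if $K'$ meets the image of $\rho^\circ$.

If $K$ meets $\sigma^\circ$, then $0\in K'$, and by genericity $K'$ is the whole
quotient. So all facets containing $\sigma$ belong to $N(K)$. If $K$ misses
$\sigma^\circ$, then $0\notin K'$. In this case $K'$ is generic and is not a
subspace, and the link of $\sigma$ in $N(K)$ is $N(K')$. By (F2) and induction,
this link is a ball. This proves the first assertion.

Choose the barycenters of the interior faces inside $K$, and let $Z$ be the
complex they span in the derived subdivision. By Lemma~\ref{lem:spine}, the
manifold $N(K)$ collapses to $Z$, so it is a regular neighborhood of $Z$ in $S$.
If $K$ is a subspace, then $Z$ is the derived subdivision of the cell
decomposition of $K\cap S$ induced by $S$, and we are done.

Otherwise $\overline K\cap S$ is a PL ball. It is subdivided into the
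intersections of faces of $\overline K$ with faces of $S$. The interior cells are
the polytopes $\overline K\cap\sigma$ with $K\cap\sigma^\circ\ne\emptyset$. By
Lemma~\ref{lem:spine} this ball also collapses to $Z$. Hence the regular
neighborhoods of $Z$ in $S$ are balls.
\end{proof}

\medskip
For the rest of the article, $S\subset\C^m$ is the join of $m$ hexagons. It is a
$(2m-1)$-sphere with $6m$ vertices and $6^m$ facets. It is balanced, with two
alternating colors for each hexagon. Multiplication by $\omega=e^{2\pi i/3}$ is a
color-preserving automorphism of $S$.

The complexes $N(K)$ are large, and those of two disjoint spheres usually share
facets. We avoid this by using {\em Lagrangian} subspaces, that is, subspaces
$g\R^m$ with $g\in U(m)$. On such a subspace the Hermitian product
$\sum_j u_j\overline{v_j}$ takes only real values.

\begin{lemma}\label{lem:lagr}
There is a generic Lagrangian subspace $L\subset\C^m$. For any such $L$, no two of
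the complexes $N_a=N(\omega^aL)$, $a=0,1,2$, have a common facet.
\end{lemma}

\begin{proof}
The span of a face of $S$ is a sum $F=F_1\oplus\dots\oplus F_m$, where each $F_j$
is $0$, a real line, or $\C$. Every such sum contains, or is contained in, one of
real dimension $m$ whose lines pass through sixth roots of unity. So it suffices
to find an $L$ which is complementary to each of these finitely many
$m$-dimensional sums.

Such a sum $F$ has as many summands $\C$ as summands $0$. Pair these coordinates
off, and take the plane $\{(z,\overline z)\}$ in each pair. In every remaining
coordinate take the line $iF_j$. The sum of these spaces is a Lagrangian
complement of $F$. Hence the condition $g\R^m\cap F\ne0$ defines a proper
analytic subset of the connected group $U(m)$. Finitely many such sets cannot
cover $U(m)$, so a generic $L$ exists. Its rotations $\omega^aL$ are generic as
well.

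Now suppose that $u\in\omega^aL$ and $v\in\omega^{a'}L$ lie in $\sigma^\circ$ for
the same facet $\sigma$. For each $j$, the numbers $u_j$ and $v_j$ lie in one open
sector of angle $\pi/3$. So $u_j\overline{v_j}$ is non-zero with argument in
$(-\pi/3,\pi/3)$, and the same is true of $\sum_ju_j\overline{v_j}$. On the other
hand, this sum lies on the line $\omega^{a-a'}\R$. It follows that $a=a'$.
\end{proof}

Fix such an $L$ and write $N=N_0$. We identify $N_a$ with $N$ by the rotation
$\omega^a$. Let $H$ be the hyperplane $\operatorname{Im}z_1=0$, let $L^\pm$ be the
two components of $L\setminus H$, and put $N^\pm=N(L^\pm)$. A linear complement of
$L$ trivializes the normal bundle of the sphere $L\cap S$. We call this the
{\em linear framing}; it is unique up to a constant linear map.

\begin{lemma}\label{lem:halves}
There is a PL homeomorphism $h\colon S^{m-1}\times D^m\to N$ which represents the
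linear framing of $L\cap S$ and maps $D^{m-1}_\pm\times D^m$ onto $N^\pm$. Here
$D^{m-1}_\pm$ are the two hemispheres of $S^{m-1}$.
\end{lemma}

\begin{proof}
The cones in $H$ form a fan of the kind considered above, and $L\cap H$ is generic
for it. The facets of $N^\pm$ are the facets of $N$ on the two sides of $H$. A face
lies in $N^+\cap N^-$ if and only if its open star meets both $L^+$ and $L^-$. By
(F1), this happens if and only if its open star meets $L\cap H$. Thus $N^+\cap N^-$
is the complex $N(L\cap H)$, formed in $S\cap H$.

By Lemma~\ref{lem:convex}, this complex is a manifold which is properly embedded
in $N$ and divides $N$ into the manifolds $N^+$ and $N^-$. So the collar in
Lemma~\ref{lem:spine} can be chosen to respect this division. Shrinking along it
takes $N$ to the derived neighborhood $R$ of $L\cap S$, and it takes $N^\pm$ to the
parts of $R$ on the two sides of $H$. By the uniqueness of regular neighborhoods
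of pairs, an isotopy of $(S,S\cap H)$ takes $R$ to a tube around $L\cap S$ whose
fibers are parallel to a complement of $L$ contained in $H$. This tube has the
required product structure.
\end{proof}

\section{Small triangulations of plumbings}\label{sec:plumb}

Each construction in this section has two versions. In the {\em balanced version}
we glue the pieces directly, and obtain a balanced pseudotriangulation. In the
{\em simplicial version} we separate the pieces by products, and obtain a
combinatorial manifold. A product of two simplicial complexes with ordered
vertices is given its staircase triangulation, whose vertices are the pairs of
vertices. So a cylinder $N\times[0,1]$ has no vertices besides those at its two
ends.

\subsection{The plain and the twisted block}

The {\em plain block} $B$ is the cone over $S$, with a new color at the apex. The
subspaces $L$ and $\omega L$ are complementary. Hence $B$ can be identified with
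$D^m\times D^m$ in such a way that $h$ is the inclusion of $S^{m-1}\times D^m$, and
the core of $N_1$ is $\{0\}\times S^{m-1}$.

Take two more copies $B_1,B_2$ of $B$, and glue $B_a$ to $B$ by the identity of
$N_a$, for $a=1,2$. In the simplicial version, insert a cylinder at each gluing.
Call the result $X$. By Lemma~\ref{lem:lagr} and Section~\ref{ssec:glue}, $X$ is a
manifold and $N\subset\partial X$. The {\em twisted block} $B'$ is the cone over
$\partial X$. The three apexes of $X$ are interior points, so we have the following
sizes.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Block & vertices (simplicial version) & facets (balanced version)\\
\hline\hline
$B$ & $6m+1$ & $6^m$\\
\hline
$B'$ & $\le 18m+1$ & $\le 3\cdot6^m$\\
\hline
\end{tabular}
\end{center}

\begin{lemma}\label{lem:twist}
The block $B'$ is a ball, and $B\cup_NB'$ is the disc bundle $\pm\tau$ over $S^m$.
Moreover, $B'$ can be identified with $D^m\times D^m$ so that $h$ becomes a
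clutching map $S^{m-1}\times D^m\to S^{m-1}\times D^m$ of this bundle.
\end{lemma}

\begin{proof}
Glue a further plain block $B_0$ to $X$ along $N$. The result $Y$ is a handlebody
with $0$-handle $B$ and $m$-handles $B_0,B_1,B_2$. Let $e_a\in H_m(Y)$ be the
class of the sphere formed by the cones over $\omega^aL\cap S$ in $B$ and in $B_a$.
Its neighborhood is the double of $D^m\times D^m$ along $S^{m-1}\times D^m$, so
$\alpha(e_a)=0$ and $\lambda(e_a,e_a)=0$. Two different spheres meet only at the
apex of $B$, where they are transverse. So $\lambda(e_a,e_{a'})=\pm1$ for
$a\neq a'$.

By Theorem~\ref{thm:wall}, $X$ is $S^m\times S^m$ with an open ball removed. Hence
$\partial X$ is a standard sphere and $B'$ is a ball. Furthermore, $Y$ is the
connected sum of $S^m\times S^m$ and $T=B'\cup_NB_0$, and $T$ is a handlebody with
one handle.

The group $H_m(T)$ is the orthogonal complement of $e_1,e_2$ in $H_m(Y)$. It is
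generated by $x=e_0-y$, where $y=\pm e_1\pm e_2$ with suitable signs. By
\eqref{eq:wall} we have $\alpha(y)=\pm\tau$ and
$$0=\alpha(e_0)=\alpha(x)+\alpha(y).$$
Thus $\alpha(x)=\pm\tau$. Finally, an $(m-1)$-sphere in $S^{2m-1}$ is unknotted for
$m\ge3$. So $B'$ can be identified with $D^m\times D^m$ in such a way that the
handle is attached by a bundle map. The class of this map is $\pm\alpha(x)$.
\end{proof}

Taking the boundary of $B\cup_NB'$ we get the following.

\begin{cor}
The Stiefel manifold $V_2(\R^{m+1})$ has a triangulation with at most $24m$
vertices.
\end{cor}

\subsection{Disc bundles}

A {\em ring} consists of an even number $2p$ of blocks, plain or twisted, in
positions $t\in\Z/2p$. Each block has a marked copy of $N$. In the balanced
version, we glue the blocks in positions $t$ and $t+1$ by the identity of $N^+$ if
$t$ is odd, and by the identity of $N^-$ if $t$ is even.

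For the simplicial version, let $Q=N\times[1,2]$ if $p=1$. If $p\ge2$, let $\Pi$ be
a polygon with vertices $1,\dots,2p$, triangulated by diagonals, and let
$$Q=\bigl((N^+\cap N^-)\times\Pi\bigr)\;\cup
\bigcup_{t\text{ odd}}\bigl(N^+\times[t,t+1]\bigr)\;\cup
\bigcup_{t\text{ even}}\bigl(N^-\times[t,t+1]\bigr).$$
This is a subcomplex of $N\times\Pi$. Each $N\times\{t\}$ is an induced subcomplex
of $Q$, and every vertex of $Q$ lies in one of them. We glue the block in position
$t$ to $N\times\{t\}$.

\begin{lemma}\label{lem:ring}
Suppose that a ring has $r$ twisted blocks in odd positions and $s$ twisted blocks
in even positions. Then, in both versions, it is the disc bundle
$\varepsilon(r-s)\tau$ over $S^m$, and each block is the part of the bundle over a
disc. The sign $\varepsilon$ depends only on the choice of orientations.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:halves}, the map $h$ identifies $Q$ with $\Sigma\times D^m$. Here
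$\Sigma$ is defined like $Q$, with $D^{m-1}_\pm$ in place of $N^\pm$. It is an
$m$-sphere with $2p$ open discs removed. This is clear for $p=1$. For $p\geq2$,
truncate the corners of $\Pi$ to get a polygon $\Pi'$. Then $\Sigma$ is
homeomorphic to $\partial(D^{m-1}\times\Pi')$ minus the open discs lying over the
$2p$ new sides.

Each boundary component of $\Sigma$ comes with an identification with $S^{m-1}$.
Consecutive components contain the two ends of a product
$D^{m-1}_\pm\times[t,t+1]$, so these identifications alternate in orientation. A
plain block is a copy of $D^m\times D^m$ attached by the identity. By
Lemma~\ref{lem:twist}, a twisted block is a copy attached by a fixed clutching map
of $\pm\tau$. The clutching classes therefore add up with alternating signs.

In the balanced version, split off a collar $N\times[0,1]$ from each block. The
union of these collars is $\Sigma'\times D^m$, where $\Sigma'$ consists of $2p$
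copies of $S^{m-1}\times[0,1]$, glued cyclically along the hemispheres of one end.
This is $S^m$ divided into $2p$ lunes, with an open disc removed from each lune.
The same argument applies.
\end{proof}

\subsection{Plumbing along a tree}

Let $\Gamma$ be a rooted tree. Choose a ring for every node of $\Gamma$. If $w$ is a
child of $u$, we identify a plain block of the ring of $u$ with the block in
position $1$ of the ring of $w$, which is also required to be plain. In this
{\em shared block}, the ring of $u$ uses $N_0$ as the marked solid torus, and the
ring of $w$ uses $N_1$. Different edges of $\Gamma$ use different blocks. We denote
the union of the rings by $P$.

\begin{prop}\label{prop:plumb}
In both versions, $P$ is the plumbing along $\Gamma$ of the disc bundles of its
rings.
\begin{enumerate}[{\rm(i)}]
\item The simplicial version is a combinatorial manifold, and its vertices are
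those of the blocks.
\item The balanced version is a balanced pseudotriangulation, and its facets are
those of the blocks. If $\partial P$ is a sphere, then coning it off keeps the
complex balanced and at most doubles the number of facets.
\end{enumerate}
\end{prop}

\begin{proof}
Add the rings one at a time, starting from the root. The part of a ring outside
its first block is a disc bundle over a disc, so it is an $m$-handle. It is
attached along the solid torus $N_1$ of the shared block. By
Lemma~\ref{lem:lagr}, this solid torus lies in the boundary of the manifold built
so far. So $P$ is a manifold, and by Lemma~\ref{lem:shrink} we may shrink all these
copies of $N_1$. The core of $N_1$ bounds a fiber in the bundle of the parent. The
handle, together with the shared block, forms the bundle of the child. This is the
handle description of a plumbing.

In the simplicial version the blocks have disjoint vertex sets. A simplex which
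does not lie in a block has vertices in at least two blocks, and two blocks have at
most one ring in common. Hence every simplex is determined by its vertices. This
proves (i).

In the balanced version all identifications preserve colors. The apexes are
interior points, so their color does not occur on $\partial P$ and can be given to
the new cone point. Each facet of $P$ has at most one codimension one face on
$\partial P$, namely the one opposite to the apex. This proves (ii).
\end{proof}

\begin{cor}\label{cor:tree}
Let $\Gamma$ be a tree with $n$ nodes and integer weights $k_u$, and let
$\kappa=2n+\sum_u|k_u|$. The plumbing of the bundles $k_u\tau$ along $\Gamma$ can be
built as in Proposition~\ref{prop:plumb} from at most $2\kappa$ blocks. In
particular, it has a triangulation with at most $2\kappa(18m+1)$ vertices.
\end{cor}

\begin{proof}
At the node $u$ use a ring with $p=\max(1,\deg u+|k_u|)$. The sum of these numbers
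is at most $\kappa$. We choose the rings starting from the root. When we reach a
node $u$ other than the root, the shared block in position $1$ is already oriented,
and this fixes the sign $\varepsilon$ of Lemma~\ref{lem:ring}. There are at least
$|k_u|$ free positions of either parity. Put twisted blocks into $|k_u|$ positions
of the parity which gives the bundle $k_u\tau$, and plain blocks into all the
others. Enough plain blocks remain for the children of $u$.
\end{proof}

\section{The Kervaire and Milnor manifolds}\label{sec:KM}

We now apply Proposition~\ref{prop:plumb} to the manifolds of
Example~\ref{eg:three}.

For $S^m\times S^m$ we take two rings with two plain blocks each. One block is
shared, so there are three blocks in all. For the Kervaire manifold we replace the
two blocks which are not shared by twisted blocks. Signs play no role here, since
$2\tau=0$.

For the Milnor manifold we take a ring with four blocks at each node of the
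diagram $E_8$. In each ring we put one twisted block into position $2$ or $3$,
whichever gives the bundle $+\tau$. The three other blocks are plain, which is
enough since no node has degree greater than three. Of the $24$ plain positions,
$14$ are filled by the $7$ shared blocks. So there are $17$ plain blocks and $8$
twisted blocks.

Coning off the boundary and counting, we obtain the following.

\begin{theo}\label{thm:table}
For $d=2m\ge6$ the following upper bounds hold.
\begin{center}
\upshape
\begin{tabular}{|l|c|c|c|c|}
\hline
Manifold $\M$ & plain blocks & twisted blocks & $v(\M)\le$ & $c(\M)\le$\\
\hline\hline
$S^m\times S^m$ & $3$ & $0$ & $9d+4$ & $6\cdot6^m$\\
\hline
$\K^{d}$, $m$ odd & $1$ & $2$ & $21d+4$ & $14\cdot6^m$\\
\hline
$\M_{E_8}^{d}$, $m$ even & $17$ & $8$ & $123d+26$ & $82\cdot6^m$\\
\hline
\end{tabular}
\end{center}
\end{theo}

The last column uses Proposition~\ref{prop:dipole}. The first row is weaker than
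the results in \cite{KN,Mur}, and is listed only for use in the next proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(a)}]
The three manifolds in Theorem~\ref{thm:table} have $b=2$, $2$ and $8$. Since
$d\ge6$, each of them satisfies $v\le16bd$ and $c\le11b\cdot6^m$. Connected sums of
combinatorial manifolds, and of contracted pseudotriangulations, can be formed
along facets with either orientation. So $v$ and $c$ are subadditive, while $b$ is
additive. The upper bounds now follow from Corollary~\ref{cor:class}. The lower
bounds are Propositions~\ref{prop:BK} and~\ref{prop:NS}.
\end{proof}

\begin{cor}\label{cor:sign}
For every $k\ge2$ there is a closed combinatorial $4k$-manifold with at most
$492k+26$ vertices which is $(2k-1)$-connected, has signature $8$, and admits no
smooth structure.
\end{cor}

\begin{remark}
A fixed non-smoothable manifold times a sphere also has a triangulation with
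linearly many vertices. Such a product is a boundary, and its connectivity stays
bounded. The manifolds of Corollary~\ref{cor:sign} have infinite order in the
oriented PL cobordism group.
\end{remark}

\section{Manifolds with arbitrary intersection form}\label{sec:general}

It remains to treat the definite forms, for even $m$. We realize every even
unimodular form as an orthogonal summand of the form of a tree, and then remove
the other summands. The {\em form of a weighted tree} has the nodes as a basis.
Its matrix has the weights on the diagonal, the entry $1$ for adjacent nodes, and
the entry $0$ otherwise.

\begin{lemma}\label{lem:form}
Let $\lambda$ be an even symmetric form over $\Z$. There is a tree with even
weights, containing disjoint and pairwise non-adjacent paths $U_1,\dots,U_r$ with
unimodular forms, such that the orthogonal complement of these paths is isomorphic
to $\lambda$.
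\end{lemma}

\begin{proof}
The form $\lambda$ has a basis in which its matrix is tridiagonal. Indeed, a change
of all basis vectors but the first brings the first row into the shape
$(*,*,0,\dots,0)$, and we continue in the same way with the following rows. Let
$a_1,\dots,a_b$ be the diagonal entries and $c_1,\dots,c_{b-1}$ the entries next to
them. The signs of the $c_i$ can be changed at will by changing the signs of basis
vectors.

For even integers $p$ and $q$, let $U$ be the matrix of the path $f_1,\dots,f_6$
with weights
$$p,\quad q,\quad 0,\quad -q,\quad -p,\quad 0 .$$
Its leading principal minors are $p$, $pq-1$, $-p$, $1$, $0$, $-1$. So $U$ is
unimodular, and Cramer's rule gives
$$(U^{-1})_{2,6}=\pm p,\qquad (U^{-1})_{3,6}=\pm(pq-1).$$
Up to sign, every even integer is of the first kind, and every odd integer is of
the second kind with $p=2$. For each $i<b$, choose such a path $U_i$ and an index
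$s\in\{2,3\}$ with $(U_i^{-1})_{s,6}=\pm c_i$.

Now take nodes $x_1,\dots,x_b$. Join $x_i$ to the node $f_s$ of $U_i$, and join
$x_{i+1}$ to the node $f_6$ of $U_i$. This gives a tree. Since the $U_i$ are
unimodular, the projections of the $x_i$ form a basis of their orthogonal
complement. The matrix in this basis is the Schur complement of
$U_1\oplus\dots\oplus U_{b-1}$. It is tridiagonal, with entries $\pm c_i$ next to
the diagonal. Its $i$-th diagonal entry is the weight of $x_i$ minus diagonal
entries of $U_{i-1}^{-1}$ and $U_i^{-1}$. These are even, because the inverse of an
even unimodular matrix is even. Hence an even weight of $x_i$ can be chosen which
makes this entry equal to $a_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(b)}]
By part (a) we may assume that $m$ is even. Apply Lemma~\ref{lem:form} to the
intersection form $\lambda$ of $\M$, and write the weights of the tree as $2k_u$.
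Let $P$ be the plumbing given by Corollary~\ref{cor:tree}, in either version. Its
number of blocks depends only on $\lambda$. Its form
$\lambda\oplus U_1\oplus\dots\oplus U_r$ is unimodular, so coning off $\partial P$
gives a closed manifold $\widehat P$.

Let $P_i$ be the union of the rings at the nodes of $U_i$. By
Proposition~\ref{prop:plumb}, it is a plumbing with form $U_i$, so $\partial P_i$
is a PL sphere. The $P_i$ are subcomplexes of $\widehat P$ with disjoint interiors.
Replace each of them by the cone over its boundary. This removes one connected
summand with form $U_i$ for each $i$. The resulting manifold $\M'$ is therefore
$(m-1)$-connected, with intersection form $\lambda$.

After a point is removed, $\M'$ is homotopy equivalent to a wedge of $m$-spheres.
By general position these spheres can be moved off the cone points, and then into
the part which $\M'$ has in common with the parallelizable manifold $P$. So $\M'$ is
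almost parallelizable. By Corollary~\ref{cor:class}, it is PL-homeomorphic to $\M$.

In the simplicial version, each replacement gives a simplicial complex again. It
adds one vertex and removes at least one apex. In the balanced version,
$\partial P_i$ contains no apex, so the complex stays balanced. The number of
facets does not grow, as in the proof of Proposition~\ref{prop:plumb}\,(ii). With
$\kappa$ as in Corollary~\ref{cor:tree}, we conclude that
$$v(\M)\le 2\kappa(18m+1)+1\qquad\text{and}\qquad c(\M)\le12\kappa\cdot6^m.\qedhere$$
\end{proof}

\begin{remark}
The constant $A$ in part (b) cannot be linear in $b$. By the mass formula
\cite{MH}, there are at least $\exp(\delta\,b^2\log b)$ definite even unimodular
forms of rank $b$, for some $\delta>0$ and all large $b$ divisible by $8$. On the
other hand, there are at most $f^{(d+1)f}$ crystallizations of $d$-manifolds with
at most $f$ vertices. So, for fixed even $m$, the largest value of $c(\M)$ in rank
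$b$ grows at least like $b^2$.
\end{remark}

\begin{remark}
Equality holds in Proposition~\ref{prop:NS} for the contracted
pseudotriangulations which are $(m-1)$-simple in the sense of \cite{BS}. By the
previous remark, most manifolds with a definite form of large rank have none. We
do not know whether the Kervaire and Milnor manifolds have one. We also do not know
whether the base $6$ in Theorem~\ref{thm:main} can be lowered to $4$, or whether
these manifolds, like $S^m\times S^m$, can be triangulated with $2d+O(1)$ vertices.
\end{remark}

\end{document}
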